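\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\def\Ext{\operatorname{Ext}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathscr{T}}
\def\Op{\mathfrak{L}}
\def\Bil{\mathfrak{B}}
\def\e{\varepsilon}

\title[The K\"unneth problem for bounded cohomology]{The K\"unneth problem for bounded cohomology and extensions of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the K\"unneth problem raised by L\"oh in \emph{A note on bounded-cohomological dimension of discrete groups}, J. Math. Soc. Japan 69 (2017) 715--734 (do bounded cohomology and $\ell_1$-homology obey a K\"unneth formula?). The answer is negative, reduced or not, even for countable groups whose bounded cohomology is Hausdorff. Within the class of groups with Hausdorff bounded cohomology, $G$ satisfies the formula against every second factor if and only if each $H_b^n(G)$ is an injective Banach space. We also show that, up to isometry, the spaces $H_b^2(G)$ with $G$ countable are exactly the duals of the separable Banach spaces.
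\end{abstract}

\maketitle

\section{Introduction}
This paper answers two questions on the real bounded cohomology of discrete groups. We describe them here, together with the answers, and leave the definitions for Section~2.

The first concerns direct products. The real homology of $G\times H$ is the tensor product of the homologies of the factors. L\"oh observed in \cite[Section 3.1]{loh} that ``it is not clear whether $\ell^1$-homology or bounded cohomology satisfy a simple K\"unneth theorem'', and obtained lower bounds for dimensions as a substitute. To make the question precise, write $H_n(G)$ for $\ell_1$-homology and $\Bil$ for bounded bilinear forms. Evaluation on cross products gives the \emph{K\"unneth map}
$$
\kappa^n:H_b^n(G\times H)\longrightarrow\bigoplus_{p+q=n}\Bil\big(H_p(G),H_q(H)\big).
$$
Bounded cohomology need not be Hausdorff \cite{soma}, and then $\kappa^n$ fails to be injective already for $H=1$. So the problem is really about \emph{UBC groups}, those whose bounded cohomology is Hausdorff in every degree. For them $H_b^p(G)=H_p(G)^*$, and the target of $\kappa^n$ is the natural completed tensor product of $H_b^*(G)$ and $H_b^*(H)$.

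Gourdeau, Lykova and White \cite{glw} proved a K\"unneth formula for complexes of Banach spaces under closed range and flatness hypotheses. More recently, Hofmann and L\"oh \cite{hl} controlled the $\ell_1$-seminorm in the ordinary K\"unneth isomorphism under a finite dimensionality assumption on one factor. What stands in the way of a general answer is the difficulty of computing bounded cohomology in all degrees: for free groups, even its nonvanishing beyond degree three has only just been proved \cite{mz}.

We attach to every separable $\mathcal K$-space $X$ a countable UBC group $G_X$ whose whole $\ell_1$-chain complex can be identified up to homotopy. For $G_X\times G_Y$ the kernel of $\kappa^5$ is the space $\Ext(X,Y^*)$ of Banach space extensions, and the cokernel is $\Ext^2(X,Y^*)$. With $X=Y=\ell_2$ the K\"unneth map is neither injective nor surjective, and the product is not a UBC group. Another choice of $Y$ leads to the exact scope of the formula: it holds for a UBC group $G$ and all UBC groups $H$ if and only if every $H_b^n(G)$ is injective.\\

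The second question is which Banach spaces can be the second bounded cohomology of a countable group. By the work of Matsumoto and Morita \cite{mm}, such a space is the dual of a separable one. We prove that there is no other restriction, even isometrically. In particular $H_b^2(G)$ can be $\ell_2$. This corrects a passing remark in the introduction of \cite{rolli}, according to which $H_b^2(G)$ is either finite dimensional or nonseparable.

Our groups are countable variants of the kaleidoscopic groups of Duchesne, Monod and Wesolek \cite{dmw}. The labelled trees, their back-and-forth property and the use of medians to produce $2$-cocycles come from that paper. We compute through actions with boundedly acyclic stabilizers, as Monod and Nariman do in \cite{mn}. From Cabello S\'anchez and Castillo \cite{cc} we need the stability of Jensen functions on the ball of a $\mathcal K$-space, and the principle that an approximation property prevents $\Ext$ from being Hausdorff and nonzero.\\

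The plan is as follows. Section~2 collects the background. The groups acting on trees are built in Section~3, and their $\ell_1$-complexes are computed in Section~4. Section~5 produces the groups $G_X$. The counterexample is in Section~6 and the criterion in Section~7. Section~8 deals with $H_b^2$. A reader who only wants that last result can skip Section~\ref{ext} and Sections 5 to 7.

\section{Background on bounded cohomology and extensions of Banach spaces}

\subsection{Notation}
Scalars are real. We write $\Op(V,W)$ for the space of operators and $\otimes$ for the completed projective tensor product. A Banach space is \emph{projective} if it is isomorphic to a complemented subspace of some $\ell_1(I)$, and \emph{injective} if it is isomorphic to a complemented subspace of some $\ell_\infty(I)$. Operators into an injective space extend to any superspace, with control of the norm.

A \emph{complex} is a chain complex of Banach spaces and operators in degrees $n\geq0$. Chain maps and homotopies are bounded in each degree, and $\simeq$ denotes homotopy equivalence. The space $V$ placed in degree $n$ is $V[n]$, and $\R$ stands for $\R[0]$. Homology carries the quotient seminorm; \emph{reduced} homology is its Hausdorff quotient. An \emph{equivalence} is a chain map which is bijective in homology. We use two standard facts.

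\begin{itemize}
\item[(F1)] By the closed range theorem, $C$ is exact if and only if $C^*$ is. Moreover, all the spaces $H_n(C)$ are Hausdorff if and only if all the spaces $H^n(C^*)$ are, and then $H^n(C^*)=H_n(C)^*$.
\item[(F2)] Let $C$ consist of projective spaces, and let $H_n(C)$ be Hausdorff and projective for $n<m$. Splitting off one degree at a time, $C$ is the direct sum of a complex homotopy equivalent to $\bigoplus_{n<m}H_n(C)[n]$ and of
$$\tau_mC=(\cdots\to C_{m+2}\to C_{m+1}\to\ker\partial_m).$$
If the hypothesis holds for all $n$, then $C\simeq\bigoplus_nH_n(C)[n]$. The dual statements hold for cochain complexes of injective spaces with closed ranges.
\end{itemize}
Applying (F2) to the mapping cone, an equivalence between complexes of projective spaces is a homotopy equivalence.

For a nonempty set $P$, let $A_n(P)$ be the $\ell_1$-space spanned by the alternating symbols $[p_0,\dots,p_n]$. It has one unit vector, up to sign, for each subset with $n+1$ points. With the usual boundary, the augmented complex $A(P)\to\R$ is contractible. Hence $Z(P)=\ker\partial_1=\partial A_2(P)$ is projective. If a group $G$ acts on $V$ by linear isometries, $V_G$ is the quotient of $V$ by the closed span of the vectors $gv-v$.

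\subsection{Bounded cohomology}
See \cite{frig} for this material. Let $B_n(G)=\ell_1(G^{n+1})$, with the usual boundary, and $C(G)=B(G)_G$. The \emph{$\ell_1$-homology} $H_n(G)$ is the homology of $C(G)$, and the \emph{bounded cohomology} $H_b^n(G)$ is the cohomology of $C(G)^*$. The name ``UBC group'' refers to the uniform boundary condition of \cite{mm}, which characterizes when these spaces are Hausdorff. An epimorphism $\Gamma\to G$ with amenable kernel induces an equivalence $C(\Gamma)\to C(G)$.

The Eilenberg--Zilber maps and homotopies are bounded in each degree, so
\begin{equation}\label{ez}
C(G\times H)\simeq C(G)\otimes C(H).
\end{equation}
This defines the cross product, and $\kappa^n(u)(a,b)=\langle u,a\times b\rangle$. The map $\kappa^n$ is continuous. It can be computed with any complexes homotopy equivalent to $C(G)$ and $C(H)$.

\subsection{Stabilizers}
A group $D$ is \emph{displaceable} if for every finitely generated $H\leq D$ there is $t\in D$ such that $H$ commutes with $t^kHt^{-k}$ for all $k\geq1$. The trivial group is displaceable, so finite groups are virtually displaceable. Monod \cite{monod} proved that $H_b^q(H\wr\Z)=0$ for every group $H$ and every $q\geq 1$. We need a uniform consequence of this; compare \cite{cflm}.

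\begin{lemma}\label{disp}
There are constants $c_q$, $q\geq1$, with the following property. If $S\leq G$ is virtually displaceable, every $S$-invariant bounded cocycle $z$ on $G^{q+1}$ has an $S$-invariant primitive of norm at most $c_q\|z\|$.
\end{lemma}

\begin{proof}
For $S=G=H\wr\Z$ the open mapping theorem gives a constant. It can be chosen independently of $H$, because $(\bigoplus_kH_k)\wr\Z$ retracts onto each $H_k\wr\Z$.

Let $S=G$ be displaceable. The inclusion of each finitely generated subgroup $H$ factors through $H\wr\Z$. So the restrictions of $z$ to these subgroups have uniformly bounded invariant primitives, and we take a pointwise limit along an ultrafilter.

In general, let $D$ be displaceable and of finite index in $S$, and let $r:G\to D$ be a $D$-equivariant retraction. The prism homotopy gives a $D$-invariant primitive of $z-r^*z$ of norm at most $q\|z\|$, and the previous case gives one of $r^*z$. Add them and average over $S/D$.
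\end{proof}

Let $G$ act on a nonempty set $P$. We denote by $D(G,P)$ the total complex of
$$D_{n,q}=(A_n(P)\otimes B_q(G))_G.$$
Each $p\in P$ gives a chain map $o_p:C(G)\to A(P)_G$, sending $(g_0,\dots,g_n)$ to $[g_0p,\dots,g_np]$. By the prism homotopy its homotopy class does not depend on $p$.

\begin{lemma}\label{orbit}\
\begin{itemize}
\item[(a)] The augmentation of $A(P)$ induces an equivalence $D(G,P)\to C(G)$.
\item[(b)] If the pointwise stabilizers of the subsets of $P$ with $n+1$ points are virtually displaceable, then $D_{n,*}\to A_n(P)_G\to0$ is exact.
\item[(c)] If the hypothesis of {\rm(b)} holds for all $n$, then $o_p$ is an equivalence. If it holds for $n=0,1$, then $o_p^*$ is bijective in cohomology of degree two.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $D_{*,q}=\ell_1(G^q,A(P))$. The dual of $D_{n,*}$ is the alternating part, hence a direct summand, of the $\ell_\infty$-product of the complexes $\ell_\infty(G^{*+1})^S$, with one stabilizer $S$ for each orbit of $(n+1)$-tuples of distinct points. So (b) follows from Lemma~\ref{disp} and (F1).

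The Alexander--Whitney map
$$(g_0,\dots,g_n)\mapsto\sum_i[g_0p,\dots,g_ip]\otimes(g_i,\dots,g_n)$$
is a right inverse of the equivalence in (a). Its composition with the surjection $D(G,P)\to A(P)_G$ is $o_p$. Under the first hypothesis of (c), the kernel of this surjection has exact columns, so it is exact. For the second, note that $D_{n,1}\to D_{n,0}\to A_n(P)_G\to0$ is always exact, as one sees orbit by orbit. The kernel is therefore exact in total degrees at most two, and so is its dual. The long exact sequence gives the claim.
\end{proof}

\subsection{Extensions}\label{ext}
We work in the category of Banach spaces; see \cite{book}. Take an exact sequence
\begin{equation}\label{pres}
F\stackrel d\longrightarrow E\stackrel\varpi\longrightarrow X\longrightarrow0
\end{equation}
with $E$ and $F$ projective, and put $K=\ker\varpi$ and $N=\ker d$. Then
$$
\Ext(X,W)=\frac{\Op(K,W)}{\Op(E,W)|_K},\qquad \Ext^2(X,W)=\frac{\Op(N,W)}{\Op(F,W)|_N}.
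$$
Up to isomorphism, these seminormed spaces do not depend on (\ref{pres}). They do not change if one adds a projective summand to $X$ or an injective one to $W$. If $\Ext(V/M,W)=0$, every operator $M\to W$ extends to $V$.

The next lemma is the Banach space version of \cite[Theorems 2 and 3(a)]{cc}.

\begin{lemma}\label{bap}
Let $X$ be separable with the bounded approximation property, and let $W$ be a dual space. If $\Ext(X,W)$ is Hausdorff, then it is zero.
\end{lemma}

\begin{proof}
Take $E=\ell_1$, and finite rank operators $S_n$ on $X$ converging pointwise to the identity. Lift $(I-S_n)\varpi$ to $U_n:E\to E$ with $\|U_ne_i\|\leq C\|(I-S_n)\varpi e_i\|$. Then $(U_n)$ is bounded and tends to zero pointwise. Lift $S_n$ to $R_n:X\to E$. The operator $I-U_n-R_n\varpi$ maps $E$ into $K$ and equals $I-U_n$ on $K$.

So, for $u\in\Op(K,W)$, the operators $u(I-U_n)|_K$ extend to $E$, form a bounded sequence and converge pointwise to $u$. As the restriction map has closed range, they have uniformly bounded extensions. A weak* cluster point of these extends $u$.
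\end{proof}

\section{A construction of groups acting on trees}

By a \emph{tree} we mean a set $\T$ with intervals $[x,y]\subset\T$ in which every finite subset lies in a \emph{finite subtree}. The latter is a finite set $F$ which is the vertex set of a simplicial tree whose geodesics are the sets $[x,y]\cap F$, for $x,y\in F$. Any three points have a unique median, and the finite subtrees are the nonempty finite sets closed under medians. The \emph{directions} at $v$ are the classes of $\T\setminus\{v\}$ under the relation $v\notin[x,y]$. For $x\neq y$, let $S(x,y)$ be the intersection of the direction at $x$ containing $y$ with the direction at $y$ containing $x$.

Let $\Omega$ be a countable set with at least three points. We consider trees with two kinds of points. A \emph{bead} has exactly two directions. A \emph{node} $v$ has its directions labelled bijectively by $\Omega$, and $\lambda_v(x)$ is the label of the one containing $x$. If $v$ lies strictly between $x$ and $y$, the pair $(\lambda_v(x),\lambda_v(y))$ is the \emph{turn} of $[x,y]$ at $v$.

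\begin{definition}
Let $R$ be a symmetric set of pairs of distinct points of $\Omega$, such that every point occurs in some pair. An \emph{$(\Omega,R)$-tree} is a countable tree of beads and nodes such that, for $x\neq y$:
\begin{itemize}
\item[(T1)] there is a bead strictly between $x$ and $y$, and every pair in $R$ is a turn of $[x,y]$;
\item[(T2)] the turn of $[x,y]$ belongs to $R$ at all but finitely many nodes.
\end{itemize}
When $R$ contains all pairs of distinct points we speak of an \emph{$\Omega$-tree}.
\end{definition}

The $\Omega$-trees are the kaleidoscopic colorings of \cite{dmw} with beads added. Smaller sets $R$ are needed only in Section~8. An $(\Omega,R)$-tree always exists. It is an increasing union of finite trees, where at each step one either attaches a bead in a missing direction, or subdivides an edge by a bead or by a node with a turn in $R$.

An interval is \emph{regular} if all its turns lie in $R$. A finite subtree is \emph{regular} if the intervals between its adjacent points are. An isomorphism $g$ of trees has at each node $v$ a \emph{local permutation} $\gamma$ of $\Omega$, given by $\lambda_{gv}(gx)=\gamma\lambda_v(x)$. We call $g$ \emph{strict} if all its local permutations are trivial.

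\begin{lemma}\label{bf}
Let $f:F\to F'$ be an isomorphism between regular finite subtrees of two $(\Omega,R)$-trees, preserving the kinds of points. For each node $v\in F$, let $\gamma_v$ be a permutation of $\Omega$ with $\lambda_{fv}(fx)=\gamma_v\lambda_v(x)$ for $x\in F\setminus\{v\}$. Then $f$ extends to an isomorphism of the trees whose local permutation is $\gamma_v$ at $v\in F$ and trivial at the other nodes.
\end{lemma}

\begin{proof}
By back and forth, it suffices to extend $f$ to a regular finite subtree containing a given point $z$, with trivial permutations at the new nodes. Let $m$ be the point nearest to $z$ in the union of the intervals between points of $F$. If $m\notin F$, it lies in the regular interval between two adjacent points $x,y$. By (T1) there is a point of the same kind, and with the same turn, between $fx$ and $fy$, and we send $m$ there.

So assume $m\in F$ and $z\neq m$. By (T2), adding first the nodes of $[m,z]$ with turns outside $R$ one after another, we may assume that $[m,z]$ is regular. The direction of $z$ at $m$ misses $F$, so the corresponding direction at $fm$ misses $F'$. By (T2) it contains a point $y$ with $[fm,y]$ regular. By (T1) there is $z'$ strictly between $fm$ and $y$, of the same kind as $z$, with $\lambda_{z'}(fm)=\lambda_z(m)$ if $z$ is a node. Send $z$ to $z'$.
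\end{proof}

In particular, any two $(\Omega,R)$-trees are strictly isomorphic.

\begin{lemma}\label{rot}
Let $\T$ be an $(\Omega,R)$-tree.
\begin{itemize}
\item[(a)] Two beads joined by a regular interval are exchanged by a strict involution.
\item[(b)] Let $v$ be a node and, for $i\in\Omega$, let $p_i$ be a bead in the direction $i$ with $[v,p_i]$ regular. There is an action $\rho$ of the symmetric group of $\Omega$ on $\T$ such that $\rho(\gamma)p_i=p_{\gamma i}$, and whose local permutations are $\gamma$ at $v$ and trivial elsewhere.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a bead $m$ between the given beads $p,q$, and extend $(m,p)\mapsto(m,q)$ by Lemma~\ref{bf}. Use this map on the direction of $p$ at $m$, and its inverse on the other direction.

(b) Fix $i_0$. Lemma~\ref{bf} gives a label preserving isomorphism $\theta_i$ from the direction $i_0$ onto the direction $i$, which sends $p_{i_0}$ to $p_i$ and extends by fixing $v$. Put $\rho(\gamma)=\theta_{\gamma i}\theta_i^{-1}$ on the direction $i$.
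\end{proof}

Next we enlarge an $(\Omega',R')$-tree $\T$ to an $(\Omega,R)$-tree $\T^+$, whenever $\Omega'\subset\Omega$ and $R'\subset R$. In some $(\Omega,R)$-tree fix beads $a\neq b$ with $[a,b]$ regular. Let $I=S(a,b)$, and let $J$ be a direction at $a$.
\begin{itemize}
\item For each $x\in\T$ and each direction $U$ at $x$, insert a copy $I_{x,U}$ of $I$ between $x$ and $U$. The point $x$ takes the place of $a$, and the set $U$ takes the place of $b$.
\item For each node $v\in\T$ and each $i\in\Omega\setminus\Omega'$, attach a copy of $J$ at $v$ as a new direction, labelled $i$.
\end{itemize}
On a finite subtree this amounts to splicing finite trees into the two ends of the edges and attaching finite trees at the vertices, so $\T^+$ is a tree. Every nondegenerate interval begins with an interval in one of the copies, which gives (T1). An interval crosses a copy of $I$ completely only along $[a,b]$. This gives (T2), and shows that regular intervals of $\T$ remain regular.

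Strict automorphisms of $\T$ extend to $\T^+$ by permuting the copies. So do all automorphisms when $\Omega'=\Omega$. Extension is a homomorphism, and the new local permutations are trivial. The point of the construction is that \emph{an automorphism fixing $x$ and $U$ becomes the identity on $I_{x,U}$}.

\begin{definition}
Let a countable group $\Gamma$ act on $\Omega$. A \emph{dendritic group over $(\Gamma,\Omega)$} is a countable group $\Lambda$ of automorphisms of an $\Omega$-tree, with local permutations induced by $\Gamma$, such that:
\begin{itemize}
\item[(D1)] every map $f$ between finite subtrees as in Lemma~\ref{bf}, with all $\gamma_v$ induced by $\Gamma$, extends to an element of $\Lambda$, and any two beads are exchanged by an involution in $\Lambda$;
\item[(D2)] for each finite subtree $F$, the subgroup $\Lambda_{(F)}$ fixing all the points of $F$ and all the directions at them is displaceable.
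\end{itemize}
\end{definition}

\begin{proposition}\label{exist}
Every countable group of automorphisms of an $\Omega$-tree $\T_0$, with local permutations induced by $\Gamma$, extends to a subgroup of a dendritic group over $(\Gamma,\Omega)$ acting on a tree which contains $\T_0$.
\end{proposition}

\begin{proof}
Put $\T_{m+1}=\T_m^+$. Let $L_m$ be the group of all automorphisms of $\T_m$ with local permutations induced by $\Gamma$. Then $L_m\leq L_{m+1}$, and $L=\bigcup L_m$ acts on the $\Omega$-tree $\bigcup\T_m$. It satisfies (D1) by Lemmas~\ref{bf} and \ref{rot}.

To check (D2), let $H\leq L_{(F)}$ be finitely generated, and take $m$ with $F\subset\T_m$ and $H\leq L_m$. The set $\T_{m+1}\setminus F$ is partitioned into the sets $S(x,x')$, with $x,x'$ adjacent in $F$, and the directions at points $x\in F$ which miss $F$. Each piece $U$ is $H$-invariant, and $H$ acts trivially on the copies of $I$ inserted at the points of $F$.

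If $U=S(x,x')$, choose beads $y,y'\in[x,x']$ in the copies inserted at $x$ and at $x'$, respectively. If $U$ is a direction at $x$, choose a node $z$ on the copy of $[a,b]$ inserted there, a bead $x'$ in a third direction at $z$, and beads $y,y'$ in the interiors of $[x,z]$ and $[z,x']$. In both cases $x,y,y',x'$ lie in this order on an interval, and $H$ fixes every point of $U\setminus S(y,y')$.

Lemma~\ref{bf} gives a strict automorphism $t_U$ which fixes $x$ and $x'$ and sends $y$ to $y'$. It preserves $U$, and $t_U^kS(y,y')$ misses $S(y,y')$ for $k\geq1$. Let $t$ agree with $t_U$ on each $U$ and fix $F$. Then $t\in L_{m+1}\cap L_{(F)}$. The groups $H$ and $t^kHt^{-k}$ have disjoint supports in $\T_{m+1}$, so they commute.

Finally, starting from the given group, adjoin countably many elements of $L$ witnessing (D1). Then repeatedly adjoin witnesses for (D2). The union of the resulting sequence of countable groups is dendritic.
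\end{proof}

\section{The $\ell_1$-complex of a dendritic group}

Let $\Lambda$ be dendritic over $(\Gamma,\Omega)$, and let $P$ be the set of beads. Write $O=A(\Omega)_\Gamma$, and let $O_{\geq m}$ be the quotient complex obtained by discarding the degrees below $m$. For $n\geq2$ put
\begin{equation}\label{mu}
\mu[p_0,\dots,p_n]=\sum_{v\text{ node}}[\lambda_v(p_0),\dots,\lambda_v(p_n)].
\end{equation}
Call a set of at least three beads a \emph{star} if they lie in different directions at some node. That node is the median of any three of them. So the sum has one nonzero term for a star, and none otherwise. Each $\lambda_v$ induces a chain map. Together with the augmentation we therefore get a chain map
$$\mu:A(P)_\Lambda\longrightarrow\R\oplus O_{\geq2}.$$
Let $\mathcal Z(\Gamma,\Omega)$ be the space of bounded, alternating, $\Gamma$-invariant cocycles $\Omega^3\to\R$, with the sup norm.

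\begin{theorem}\label{main}
Let $\Lambda$ be dendritic over $(\Gamma,\Omega)$.
\begin{itemize}
\item[(a)] If the stabilizer in $\Gamma$ of any three distinct points of $\Omega$ is finite, then $\mu o_p:C(\Lambda)\to\R\oplus O_{\geq2}$ is a homotopy equivalence.
\item[(b)] In all cases, $H_b^2(\Lambda)$ is isometric to $\mathcal Z(\Gamma,\Omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
We first show that $\mu$ is an equivalence. By (D1), $\Lambda$ is transitive on $P$, and two ordered stars lie in the same $\Lambda$-orbit exactly when their tuples of labels lie in the same $\Gamma$-orbit. So $\mu$ is onto, and its kernel $Q$ is the closed span of the sets with at least two points which are not stars.

Call a point of a finite set \emph{extreme} if it does not lie between two others. Removing a point never increases the number $k$ of extreme points. This filters $Q$, with finitely many steps in each degree. It suffices to prove that the graded pieces are exact.

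The computation counts beads on intervals, much as with the aligned chains of \cite{bm}. Let $W$ have basis $w_0,w_1,\dots$, where $w_m$ stands for $m$ beads in a row. Its differential is
$$
\partial w_m=\sum_{i=0}^{m-1}(-1)^iw_{m-1}=\begin{cases}w_{m-1}&m\text{ odd},\\0&m\text{ even}.\end{cases}
$$
Both $W$ and $W'=\operatorname{span}\{w_m:m\geq2\}$ are exact, and $W/\R w_0=\R w_1\oplus W'$ as complexes.

For $k=2$ the beads lie on an interval. By (D1) the graded piece is, up to a shift of degree, the complex of coinvariants of $W'$ under reversal. Coinvariants under a finite group preserve exactness.

Let $k\geq3$, and let $\sigma$ be a set of $k$ beads, all extreme. The finite subtree generated by $\sigma$ has $k$ terminal edges and possibly some inner edges. A set whose extreme points are $\sigma$ is obtained by placing further beads on these edges. By (D1) it is determined, up to an element fixing $\sigma$ pointwise, by the number of beads on each edge. Removing the only bead of a terminal edge lowers $k$. Any other removal preserves the orbit of the set of extreme points.

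It follows that the graded piece of $A(P)_\Lambda$ is an $\ell_1$-sum over the orbits of such sets $\sigma$. The summand of $\sigma$ is, up to a shift, the complex of coinvariants of
$$
\bigotimes_{\text{inner edges}}W\ \otimes\bigotimes_{\text{terminal edges}}(\R w_1\oplus W')
$$
under the finite group of symmetries induced by the setwise stabilizer of $\sigma$. If there is an inner edge, this complex is exact. If there is none, the direct summand spanned by $w_1\otimes\dots\otimes w_1$ corresponds to the star $\sigma$ and is absent from $Q$, while the complementary summand is exact. For fixed $k$ only finitely many complexes occur up to isometry, so their $\ell_1$-sum is exact too. Thus $\mu$ is an equivalence.

Now let $\sigma$ be any nonempty finite set of beads, and let $F$ be the finite subtree it generates. The pointwise stabilizer of $\sigma$ fixes $F$, and it fixes at least three directions at each node of $F$. Under the hypothesis of (a), it therefore contains $\Lambda_{(F)}$ with finite index. So (a) follows from (D2) and Lemma~\ref{orbit}(c).

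If $\sigma$ has at most two points, $F$ has no nodes and no hypothesis is needed. By Lemma~\ref{orbit}(c), the map sending $z$ to the class of $\bar z=o_p^*\mu^*z$ is a bijection $\mathcal Z(\Gamma,\Omega)\to H_b^2(\Lambda)$. It has norm at most one. It remains to see that $\|z\|\leq\|\bar z+\delta\beta\|$ for every bounded invariant $\beta$ on $\Lambda^2$. By alternation we may assume $\beta$ antisymmetric.

Take a star $p_0,p_1,p_2$ with given labels $i_0,i_1,i_2$, and involutions $s_j\in\Lambda$ exchanging $p_j$ and $p_{j+1}$ (indices mod $3$). Then $h=s_2s_1s_0$ fixes $p_0$. Choose $g$ with $gp=p_0$, and let $\nu_0$ be the average of the point masses at $g,hg,\dots,h^{n-1}g$. Put $\nu_1=s_0\nu_0$ and $\nu_2=s_1\nu_1$, so that $\|s_2\nu_2-\nu_0\|\leq2/n$. Invariance and antisymmetry give $\beta(\nu,s\nu)=0$ for every involution $s$. Hence $(\bar z+\delta\beta)(\nu_0,\nu_1,\nu_2)$ tends to $z(i_0,i_1,i_2)$ as $n\to\infty$, which proves (b).
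\end{proof}

\section{$\mathcal K$-spaces and the Hausdorff character of bounded cohomology}

For trivial $\Gamma$, Theorem~\ref{main} says that $C(\Lambda)\simeq\R\oplus Z(\Omega)[2]$. A second application lets us kill any prescribed set of triangles in $Z(\Omega)$.

\begin{proposition}\label{cone}
Let $\Omega_0$ be countable, and let $T$ be a nonempty set of three-point subsets of $\Omega_0$, each with an orientation. Let $\mathbf E_T$ be the complex $\partial:\ell_1(T)\to Z(\Omega_0)$ in degrees $3$ and $2$. There are a countable group $G$ and a separable projective space $\Pi$ such that
$$C(G)\simeq\R\oplus\Pi[2]\oplus\mathbf E_T.$$
\end{proposition}

\begin{proof}
Fix a dendritic group over $(1,\{0,1,2\})$. For each $t\in T$, relabel its tree by $t$, enlarge it to an $\Omega_0$-tree, and identify the result strictly with a fixed $\Omega_0$-tree. This gives copies $V_t$ of the group. By Proposition~\ref{exist} they all lie in one dendritic group $V$ over $(1,\Omega_0)$. The inclusions induce a chain map
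$$j:\Big(\bigoplus_{t\in T}C(V_t)\Big)_{\ell_1}\longrightarrow C(V).$$
By Theorem~\ref{main}(a), its domain is homotopy equivalent to $\ell_1(T)[0]\oplus\ell_1(T)[2]$, and its target to $\R\oplus Z(\Omega_0)[2]$. On the beads of the tree of $V_t$, formula (\ref{mu}) gives the same result for $V$ and for $V_t$. So in homology $j$ is summation in degree $0$ and $\partial$ in degree $2$. By (F2),
\begin{equation}\label{cj}
\operatorname{cone}(j)\simeq\Pi_0[1]\oplus\mathbf E_T,
\end{equation}
where $\Pi_0$ is the kernel of summation on $\ell_1(T)$.

We now realize this cone by an action. Let $V$ act on the first factor of $V\times T$, and consider the natural map of permutation modules
$$\pi:\Z[V\times T]\longrightarrow\Z\Big[\bigsqcup_tV/V_t\Big].$$
Put $M=\ker\pi$, and let $\Omega$ be the set of elements which $\pi$ sends to basis vectors. The group $\Gamma=M\rtimes V$ acts on $\Omega$ by $(m,v)w=m+vw$. There is one orbit for each $t$, represented by $w_t=(1,t)$. The stabilizer of $w_t$ is $\Gamma_t=\{(w_t-vw_t,v):v\in V_t\}$, which projects isomorphically onto $V_t$. The stabilizer of two distinct points $w,w'$ embeds in $V$, and its image fixes the nonzero element $w-w'$. As $V$ acts freely on $V\times T$, that stabilizer is finite.

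Let $D=D(\Gamma,\Omega)$, and let $D_0$ be its column $n=0$. This subcomplex is the $\ell_1$-sum of the complexes $B(\Gamma)_{\Gamma_t}$. The inclusion of $(\bigoplus_tC(\Gamma_t))_{\ell_1}$ in $D_0$ is an equivalence: use equivariant retractions $\Gamma\to\Gamma_t$ and the prism homotopy. Composing this inclusion with
$$D_0\subset D\longrightarrow C(\Gamma)\longrightarrow C(V)$$
gives $j$. The two arrows are equivalences, by Lemma~\ref{orbit}(a) and because $M$ is abelian. By Lemma~\ref{orbit}(b), $D/D_0\to O_{\geq1}$ is an equivalence as well, where $O=A(\Omega)_\Gamma$. Hence $O_{\geq1}\simeq\operatorname{cone}(j)$.

By (\ref{cj}) and (F2), we have $O_2=\ker\partial_2\oplus\Pi$ with $\Pi$ projective, and $\tau_2O\simeq\mathbf E_T$. Therefore $O_{\geq2}=\Pi[2]\oplus\tau_2O\simeq\Pi[2]\oplus\mathbf E_T$. Take for $G$ a dendritic group over $(\Gamma,\Omega)$ and apply Theorem~\ref{main}(a).
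\end{proof}

The group just obtained is a UBC group exactly when $\partial\ell_1(T)$ is closed. This is a stability property of a functional equation. Recall that a Banach space $X$ is a \emph{$\mathcal K$-space} if every exact sequence of quasi-Banach spaces $0\to\R\to Z\to X\to0$ splits. Hilbert spaces are $\mathcal K$-spaces \cite{kalton}, and so are the quotients of $c_0$ \cite[Theorem 6.5]{kr}. The only property we use is the following one, from \cite[Section 8]{cc}.

\begin{itemize}
\item[(J)] If $X$ is a $\mathcal K$-space with unit ball $B_X$, there is a constant $J$ such that every bounded $g:B_X\to\R$ with
$$\Big|g\Big(\frac{x+y}2\Big)-\frac{g(x)+g(y)}2\Big|\leq\e\qquad(x,y\in B_X)$$
is within $J\e$ of an affine function. The latter is bounded, hence continuous.
\end{itemize}

\begin{theorem}\label{GX}
Let $X$ be a separable Banach $\mathcal K$-space. There are a countable group $G_X$, separable projective spaces $E,F,\Pi$ and an exact sequence $F\to E\to X\oplus\Pi\to0$ such that
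$$C(G_X)\simeq\R\oplus\mathbf E,$$
where $\mathbf E$ is the complex $F\to E$ in degrees $3$ and $2$. In particular $G_X$ is a UBC group, $H_b^2(G_X)$ is isomorphic to $X^*\oplus\Pi^*$, and $H_b^n(G_X)=0$ for $n\geq4$.
\end{theorem}

\begin{proof}
Let $X_0$ be a countable dense $\Q$-linear subspace of $X$, and $B=X_0\cap B_X$. Adding one point at a time, construct a countable set $\Omega_1$ and an antisymmetric map $b:\Omega_1^2\to B$ with the following property: every map from a finite subset of $\Omega_1$ to $B$ has the form $b(\cdot,w)$ for some $w$ outside that subset. Put $\Omega_0=\Omega_1\sqcup\{o\}$ and $b(o,\cdot)=0$. Let $T$ consist of the triangles on which
$$\delta b(x,y,z)=b(x,y)+b(y,z)+b(z,x)$$
vanishes. Evaluation of $b$ on cycles is an operator $\varpi:Z(\Omega_0)\to X$. It is onto, because $\varpi\partial[o,x,y]=b(x,y)$ runs over $B$.

By Proposition~\ref{cone}, with $E=Z(\Omega_0)\oplus\Pi$ and $F=\ell_1(T)$, it suffices to show that $\partial$ maps $\ell_1(T)$ onto $\ker\varpi$. We show that the adjoint is bounded below. A functional on $Z(\Omega_0)$ is given by a bounded antisymmetric function $f$ with $f(o,\cdot)=0$. Assume $|\delta f|\leq1$ on $T$. We must find $\varphi\in X^*$ with $|f-\varphi\circ b|$ bounded by a constant independent of $f$.

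The triangles through $o$ show that $|f(x,y)|\leq1$ when $b(x,y)=0$. Let $(x,y)$ and $(x',y')$ be disjoint edges in $\Omega_1$ on which $b$ has the same value $v$. Choose new points $u,w$ with
$$b(u,w)=b(x,w)=v,\qquad b(x,u)=b(y,w)=0,$$
and likewise for $x',y'$. The triangles $\{x,y,w\}$ and $\{x,u,w\}$ lie in $T$, so $|f(x,y)-f(u,w)|\leq4$. Thus $|f(x,y)-f(x',y')|\leq8$. Passing through a third edge, we get the bound $16$ without assuming disjointness.

For $v\in B$, let $g(v)$ be the value of $f$ on some edge in $\Omega_1$ where $b=v$. Then $g$ is bounded, $|g(0)|\leq1$, and $|f-g\circ b|\leq16$ on the edges in $\Omega_1$. If $v,v',v+v'\in B$, some triangle has values $v,v',-v-v'$ on its sides, and so
$$|g(v+v')-g(v)-g(v')|\leq49.$$
Using this twice with the increment $(v'-v)/2$ gives the Jensen inequality on $B$ with $\e=49$. By iteration, $|g(e)|\leq49+2^{-k}\|g\|_\infty$ if $2^ke\in B$. So there is $\eta>0$ such that $|g(v)-g(v')|\leq99$ whenever $\|v-v'\|\leq\eta$.

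Extend $g$ to $B_X$ by giving each new point the value of $g$ at a point of $B$ within $\eta/2$ of it. The extension satisfies the hypothesis of (J) with $\e=148$. Hence there is $\varphi\in X^*$ with $|g-\varphi|\leq296J+1$, and then $|f-\varphi\circ b|\leq296J+17$.
\end{proof}

\section{Counterexamples}

\begin{proposition}\label{five}
Let $X$ and $Y$ be separable Banach $\mathcal K$-spaces. For $G_X\times G_Y$, the kernel of $\kappa^5$ is isomorphic to $\Ext(X,Y^*)$ as a seminormed space, and the cokernel is linearly isomorphic to $\Ext^2(X,Y^*)$.
\end{proposition}

\begin{proof}
The summands $\Pi$ do not affect $\Ext$ or $\Ext^2$, so we absorb them in $X$ and $Y$. We use the notation of (\ref{pres}) for $G_X$, and the same with primes for $G_Y$. Thus $H_2(G_X)=X$ and $H_3(G_X)=N$. Since duals of projective spaces are injective, a bilinear form with one variable in a projective space can be extended in the other variable.

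By (\ref{ez}), a cocycle of degree five is a pair $(u,v)\in\Bil(F,E')\oplus\Bil(E,F')$ with
$$u(x,d'y)=v(dx,y)\qquad(x\in F,\ y\in F').$$
The coboundaries are the pairs $\delta w=(w(d\,\cdot,\cdot),w(\cdot,d'\cdot))$ with $w\in\Bil(E,E')$. The K\"unneth map is
$$\kappa^5(u,v)=(u|_{N\times E'},v|_{E\times N'})\in\Bil(N,Y)\oplus\Bil(X,N').$$

Suppose the second component vanishes. Then $v$ comes from a form on $E\times K'$, which extends to some $w$. Subtracting $\delta w$, we may assume $v=0$, and the cocycle identity says that $u\in\Bil(F,Y)$. Consequently:
\begin{itemize}
\item[(i)] $(\alpha,0)$ is in the range of $\kappa^5$ if and only if $\alpha$ extends to $F\times Y$;
\item[(ii)] $\ker\kappa^5$ consists of the classes of $\iota(s)=(s(d\,\cdot,\varpi'\cdot),0)$, where $s\in\Bil(K,Y)=\Op(K,Y^*)$.
\end{itemize}

If $s$ extends to $E\times Y$, then $\iota(s)$ is a coboundary. Conversely, suppose $\|\iota(s)-\delta w\|\leq\e$, with $\e\geq0$. Then $w|_{E\times K'}$ has an extension $w'$ of norm $O(\e)$. The form $w-w'$ belongs to $\Bil(E,Y)$, and its restriction to $K\times Y$ is within $O(\e)$ of $s$. So $\iota$ induces an isomorphism from $\Ext(X,Y^*)$ onto $\ker\kappa^5$.

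Finally, every $\beta\in\Bil(X,N')$ occurs as a second component. Indeed, lift $\beta$ to $E\times N'$ and extend it to $v\in\Bil(E,F')$. The form $v(d\,\cdot,\cdot)$ vanishes on $F\times N'$, so it equals $u(\cdot,d'\cdot)$ for some $u$. Together with (i), this identifies the cokernel with $\Ext^2(X,Y^*)$.
\end{proof}

\begin{example}\label{hilbert}
Let $G=G_{\ell_2}$. It is a countable UBC group with $H_b^n(G)=0$ for $n\geq4$, and for $G\times G$ the following holds.
\begin{itemize}
\item[(a)] The kernel of $\kappa^5$ contains a class of positive seminorm.
\item[(b)] The space $H_b^5(G\times G)$ is not Hausdorff, and neither is $H_4(G\times G)$.
\item[(c)] The map $\kappa^5$ is not surjective. The cross product from $\bigoplus_{p+q=5}H_p(G)\otimes H_q(G)$ to the reduced $\ell_1$-homology of $G\times G$ is not an isomorphic embedding.
\end{itemize}
Thus the K\"unneth formula fails for bounded cohomology and for $\ell_1$-homology, both reduced and unreduced.
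\end{example}

\begin{proof}
(a) We need an element of positive seminorm in $\Ext(\ell_2,\ell_2)$. The Kalton--Peck space \cite{kp} gives one, by the classical dyadic estimate for twisted Hilbert spaces (see \cite{elp,kp}). Here are the details.

Let $s$ be a bounded homogeneous section of a quotient map $\varpi:\ell_1\to\ell_2$ with kernel $K$. Let $n$ be a power of $2$, let $\e_i$ be independent random signs, and put $x=\sum_{i\leq n}\e_ie_i$. For $u\in\Op(K,\ell_2)$ set
$$\Delta_n(u)=\Big(\mathbb E\,\Big\|u\Big(s(x)-\sum_{i\leq n}\e_is(e_i)\Big)\Big\|^2\Big)^{1/2}.$$
If $u$ extends to $w\in\Op(\ell_1,\ell_2)$, then $\Delta_n(u)\leq C\|w\|\sqrt n$.

In general, the argument of $u$ is the sum of the vectors $s(x_I)-s(x_{I'})-s(x_{I''})\in K$. Here $I$ runs over the dyadic blocks of length at least two, $I'$ and $I''$ are its halves, and $x_I$ is the restriction of $x$ to $I$. For blocks of a given length these vectors are independent and symmetric, and have norm at most $C|I|^{1/2}$. Their images under $u$ are therefore orthogonal in $L_2$. Summing over the lengths,
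$$\Delta_n(u)\leq C\|u\|\sqrt n\log n.$$

The Kalton--Peck space consists of the pairs of sequences $(y,x)$ for which $\|y-\Phi x\|_2+\|x\|_2$ is finite, where $(\Phi x)_i=x_i\log(\|x\|_2/|x_i|)$. This expression is equivalent to a complete norm. Lift $\varpi$ through $(y,x)\mapsto x$ to an operator $U$, and let $u=U|_K\in\Op(K,\ell_2)$. Then $Us(x)=(\Phi x+\beta(x),x)$ with $\|\beta(x)\|\leq C\|x\|$. Since $\Phi e_i=0$, and $\Phi x=\frac12(\log n)x$ for our random vector,
$$\Delta_n(u)\geq\tfrac12\sqrt n\log n-C\sqrt n.$$
Comparing the three estimates as $n\to\infty$ gives $\|u-w|_K\|\geq1/(2C)$ for every $w$.

(b) We have just seen that $\Ext(\ell_2,\ell_2)\neq0$, so it is not Hausdorff by Lemma~\ref{bap}. Apply Proposition~\ref{five}, and the closed range theorem for $H_4$.

(c) The main result of \cite{ext2} is that $\Ext^2(\ell_2,\ell_2)\neq0$. (The real case follows from the complex one by complexification.) So $\kappa^5$ is not onto. If the cross product were an isomorphic embedding, the Hahn--Banach theorem would extend each functional on its domain to a cocycle, and $\kappa^5$ would be onto.
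\end{proof}

\section{``Positive'' results}

We now determine when the formula does hold. A single test group is enough. Let $M_k\subset\ell_\infty^{n_k}$ run through all the subspaces spanned by rational vectors, in all finite dimensions, and put
$$Y=\Big(\bigoplus_k\ell_\infty^{n_k}/M_k\Big)_{c_0}.$$
This is a quotient of $c_0$, hence a $\mathcal K$-space, and it has the bounded approximation property.

\begin{theorem}\label{criterion}
For a UBC group $G$ the following are equivalent.
\begin{itemize}
\item[(a)] For every UBC group $H$, all the K\"unneth maps of $G\times H$ are isomorphisms.
\item[(b)] For every UBC group $H$, the product $G\times H$ is a UBC group.
\item[(c)] $G\times G_Y$ is a UBC group.
\item[(d)] Each $H_b^n(G)$ is an injective Banach space.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. For the other two, note that by (\ref{ez}) the bounded cohomology of $G\times H$ is computed by the total complex of $\Op(C(H),C(G)^*)$.

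(d)$\Rightarrow$(a). This is the formal part; compare \cite{glw}. By (F2) we may replace $C(G)^*$ by its cohomology, with zero differential. The functor $\Op(\cdot,H_b^p(G))$ is exact, and the differentials of $C(H)$ have closed range. So the cohomology in degree $n$ is
$$\bigoplus_{p+q=n}\Op(H_q(H),H_b^p(G))=\bigoplus_{p+q=n}\Bil(H_p(G),H_q(H)).$$
The identification is given by evaluation on products of cycles, so it is $\kappa^n$.

(c)$\Rightarrow$(d). Assume by induction that $H_b^n(G)$ is injective for $n<p$, and put $W=H_b^p(G)$. By (F2), $C(G)^*$ has a direct summand $J^p\to J^{p+1}\to\cdots$ whose first differential has kernel $W$. Let $\mathbf E=(F\stackrel d\to E)$ be the complex of Theorem~\ref{GX} for $G_Y$. Up to homotopy, $\Op(\mathbf E,J^*)$ is a direct summand of the cochain complex of $G\times G_Y$. So its first differential
$$\Op(E,J^p)\longrightarrow\Op(F,J^p)\oplus\Op(E,J^{p+1}),\qquad w\mapsto(\pm wd,\delta w),$$
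has closed range. The intersection of this range with the first summand is $\{wd:w\in\Op(E,W)\}$, which is therefore closed. That is, $\Ext(Y,W)$ is Hausdorff. As $W$ is a dual space, Lemma~\ref{bap} gives $\Ext(Y,W)=0$.

Thus every operator from $(\bigoplus M_k)_{c_0}$ to $W$ extends to $(\bigoplus\ell_\infty^{n_k})_{c_0}$. By the open mapping theorem there is $C$ such that every $u:M_k\to W$ extends to $\ell_\infty^{n_k}$ with norm at most $C\|u\|$. A small perturbation gives the same, with $2C$, for every subspace of every $\ell_\infty^n$.

Embed $W$ isometrically in some $\ell_\infty(I)$, and let $W_0\subset W$ be finite dimensional. Restriction to a suitable finite set of coordinates is a $2$-isomorphism on $W_0$. So the inclusion $W_0\to W$ extends to an operator $\ell_\infty(I)\to W$ of norm at most $4C$. A weak* cluster point of these operators, as $W_0$ increases, is a projection onto $W$.
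\end{proof}

$\bigstar$ Condition (d) holds if all the spaces $H_b^n(G)$ are finite dimensional. It fails as soon as one of them is infinite dimensional and separable.

$\bigstar$ Degree five in Example~\ref{hilbert} is the lowest possible. Indeed, $H_1(G)=0$ for every group \cite{mm}, so $C(G)\simeq\R\oplus\tau_2C(G)$. The product $\tau_2C(G)\otimes\tau_2C(H)$ starts in degree four, and for UBC groups its cocycles in that degree are the forms on $H_2(G)\times H_2(H)$. So $\kappa^n$ is an isomorphism for $n\leq4$.

$\bigstar$ Our groups are countable, but the construction does not make them finitely generated. We do not know whether Example~\ref{hilbert} has a finitely presented analogue, nor whether the summand $\Pi$ can be removed from Theorem~\ref{GX}. The next section removes it for every separable $X$, but gives no control on the higher degrees.

\section{The second bounded cohomology space}

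Fix a separable Banach space $X$ and a countable dense $\Q$-linear subspace $X_0$. In view of Theorem~\ref{main}(b), we look for an action with $\mathcal Z(\Gamma,\Omega)=X^*$.

A \emph{system} $(\Gamma,\Omega,c)$ consists of a countable group $\Gamma$, a countable $\Gamma$-set $\Omega$ with at least three points, and an invariant alternating cocycle $c:\Omega^3\to X_0$ whose sup norm satisfies $\|c\|<1$. An \emph{enlargement} is a system $(\Gamma',\Omega',c')$ with a homomorphism $\Gamma\to\Gamma'$ and an equivariant inclusion $\Omega\subset\Omega'$, such that $c'$ extends $c$.

A cocycle $z$ is evaluated on a closed path $\gamma=(x_0,\dots,x_n=x_0)$ by $z(\gamma)=\sum_jz(y,x_j,x_{j+1})$. The result does not depend on $y$, but only on the cycle $\sum_j[x_j,x_{j+1}]$. We say that $\gamma$ is \emph{killed} if $z(\gamma)=0$ for all $z\in\mathcal Z(\Gamma,\Omega)$. It then remains killed in every enlargement.

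Trees provide enlargements. Let $R$ be $\Gamma$-invariant, and let $P$ be the set of beads of an $(\Omega,R)$-tree. Embed $\Omega$ in $P$ by $i\mapsto p_i$, as in Lemma~\ref{rot}(b). Let $\Gamma'$ be any countable group of automorphisms which contains $\rho(\Gamma)$ and has local permutations induced by $\Gamma$. Then $(\Gamma',P,c\circ\mu)$ is an enlargement with the same norm.

Call a pair $i,j\in\Omega$ \emph{$\e$-short} if $\|c(i,j,k)\|\leq\e$ for all $k$.

\begin{lemma}\label{short}
Suppose $\|c\|+6\e<1$. Let $T$ be a set of triangles on which $c$ vanishes and whose sides are $\e$-short. Then there is an enlargement in which every triangle of $T$ is killed.
\end{lemma}

\begin{proof}
Replace $\Omega$ by $\Omega\times\{0,1\}$, pulling $c$ back, and let $R$ be the set of $\e$-short pairs of distinct points. Now every point occurs in such a pair. Take an $(\Omega,R)$-tree $\T$ and beads $p_i$ as above.

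For $t\in T$, take a $t$-tree, with set of beads $Y_t$. Let $V_t$ be a countable group of its strict automorphisms in which any two beads can be exchanged. Enlarge this tree to an $(\Omega,R)$-tree. By Lemma~\ref{bf} we can identify the result strictly with $\T$ in such a way that $p_i\in Y_t$ for $i\in t$. Let $\Gamma'$ be generated by $\rho(\Gamma)$ and all the $V_t$, and let $c'=c\circ\mu$.

Put $\Omega'=P\sqcup\bigsqcup_t\Gamma'/V_t$. Define $Y_x=\{x\}$ for $x\in P$, and $Y_x=gY_t$ for $x=gV_t$. Since $c$ vanishes on $t$, and intervals between points of $Y_t$ are regular, we have
$$c'=0\ \text{ on }Y_x^3,\qquad\|c'(p,p',q)\|\leq\e\quad(p,p'\in Y_x,\ q\in P).$$

To extend $c'$ to $\Omega'$, consider for $x,y\in\Omega'$ the functions $\beta:Y_x\times Y_y\to X_0$ such that
\begin{equation}\label{beta}
\begin{aligned}
\beta(p',q)-\beta(p,q)&=c'(p,p',q),\\
\beta(p,q)-\beta(p,q')&=c'(p,q,q').
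\end{aligned}
\end{equation}
For fixed $a\in Y_x$ and $b\in Y_y$, the function $\beta(p,q)=c'(a,p,q)+c'(a,q,b)$ is a solution of norm at most $2\e$. Any two solutions differ by a constant. So the stabilizer of $(x,y)$ changes $\beta$ by a bounded homomorphism to $X$, which must be zero.

We can therefore choose solutions $\beta_{xy}$ equivariantly, of norm at most $2\e$, and zero when $x,y\in P$. Replacing $\beta_{xy}(p,q)$ by $\frac12(\beta_{xy}(p,q)-\beta_{yx}(q,p))$ makes the family antisymmetric. For $p\in Y_x$, $q\in Y_y$ and $r\in Y_w$ put
$$c''(x,y,w)=c'(p,q,r)-\beta_{xy}(p,q)-\beta_{yw}(q,r)-\beta_{wx}(r,p).$$
By (\ref{beta}) and the cocycle identity this does not depend on $p,q,r$. It is an invariant alternating cocycle which extends $c'$, and $\|c''\|\leq\|c\|+6\e$.

Finally, let $z\in\mathcal Z(\Gamma',\Omega')$, and let $x$ be the coset $V_t$. Any two points $p,q\in Y_t$ are exchanged by an element fixing $x$, so $z(x,p,q)=0$. By the cocycle identity $z$ vanishes on $Y_t^3$, in particular on $t$.
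\end{proof}

\begin{lemma}\label{loop}
Let $(\Gamma,\Omega,c)$ be a system.
\begin{itemize}
\item[(a)] Every closed path $\gamma$ with $c(\gamma)=0$ is killed in some enlargement.
\item[(b)] Every $v\in X_0$ with $\|v\|<1$ is a value of the cocycle of some enlargement.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\gamma=(x_0,\dots,x_n)$, with consecutive points distinct. After passing to the beads of an $\Omega$-tree, we may assume that any two points of $\Omega$ are exchanged by an element of $\Gamma$. Let $\Sigma\supset\Omega$ be the set of finitely supported rational probability measures on $\Omega$, with the $\ell_1$-distance. The trilinear extension of $c$ to $\Sigma$ is an enlargement with the same norm.

Divide each edge of $\gamma$ into $N$ equal parts. This gives a closed path $\gamma_N=(m_j)$ in $\Sigma$, with $j$ taken mod $nN$. An element exchanging the ends of an edge reverses the cycle formed by that edge and its subdivision. So every invariant cocycle takes the same value on $\gamma$ and $\gamma_N$. We have $c(\gamma_N)=0$, and it suffices to kill $\gamma_N$.

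Take a set $D$ of new symbols $d_{k,j}$, with $0\leq k<N$, and put $d_{N,j}=m_j$. Let $\Omega'=\Sigma\sqcup(\Gamma\times D)$, where $D$ is identified with $\{1\}\times D$. Define an equivariant retraction $r:\Omega'\to\Sigma$ by
$$r(d_{k,j})=(1-k/N)x_0+(k/N)m_j.$$
On the loop $(d_{k,j})_j$ the cocycle $r^*c$ has the value $(k/N)^2c(\gamma_N)=0$. Fill the annulus between the loops $k$ and $k+1$ with the $2nN$ triangles
$$(d_{k,j},d_{k+1,j},d_{k+1,j+1}),\qquad(d_{k,j},d_{k+1,j+1},d_{k,j+1}).$$
Under $r$ their sides have length at most $4/N$. Since $c$ is trilinear and alternating, $r^*c$ has norm at most $16/N^2$ on each of them. These values add up to zero around each annulus.

Call \emph{rungs} the edges joining consecutive loops. Taking partial sums around each annulus, we get an $X_0$-valued function $b$ on the rungs, of norm at most $32n/N$, such that $\delta b=r^*c$ on all these triangles when $b$ is declared zero on the loops. Each rung has an endpoint in $\{1\}\times D$, so the translates of the rungs are all distinct. Hence $b$ extends, by invariance and by zero, to an invariant antisymmetric function on $\Omega'^2$.

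The cocycle $c'=r^*c-\delta b$ extends $c$, and $\|c'\|\leq\|c\|+96n/N$. It vanishes on the triangles of the annuli, and also on the triangles $(d_{0,0},d_{0,j},d_{0,j+1})$, which fill the innermost loop. All their sides are $\e$-short for $c'$, with $\e=(4+96n)/N$. For large $N$, Lemma~\ref{short} kills all these triangles, and with them $\gamma_N$.

(b) Let $\Omega'=\Omega\sqcup(\Gamma\times\Z/3)$, and retract it onto $\Omega$ by $r(g,i)=gx_0$, for a fixed $x_0\in\Omega$. Let $b$ be antisymmetric, with $b((g,i),(g,i+1))=v/3$, and zero on all the other edges. Put $c'=r^*c+\delta b$. If two vertices of a triangle lie in the same set $\{g\}\times\Z/3$, then $r^*c=0$ and $\|\delta b\|\leq\|v\|$ on it. Otherwise $\delta b=0$ on it. So $\|c'\|<1$, and $c'$ takes the value $v$.
\end{proof}

\begin{theorem}\label{second}
A Banach space is isometric to $H_b^2(G)$ for some countable group $G$ if and only if it is isometric to the dual of a separable Banach space.
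\end{theorem}

\begin{proof}
Since $H_1(G)=0$, the space $H_b^2(G)$ is the dual of the reduced $\ell_1$-homology in degree two \cite{mm}, which is separable when $G$ is countable.

Conversely, let $X$ be separable. Start from any system with $c=0$ and apply Lemma~\ref{loop} repeatedly, in such an order that every vector and every closed path appearing at some stage is eventually treated. The direct limit is a countable group $\Gamma$ acting on a countable set $\Omega$, with an invariant alternating cocycle $c$ such that:
\begin{itemize}
\item the set of values of $c$ is exactly $\{v\in X_0:\|v\|<1\}$;
\item every closed path with $c(\gamma)=0$ is killed.
\end{itemize}
By the first property, $\varphi\mapsto\varphi\circ c$ is an isometry from $X^*$ into $\mathcal Z(\Gamma,\Omega)$.

Let $z\in\mathcal Z(\Gamma,\Omega)$. Every finite integral $1$-cycle on $\Omega$ is given by a closed path. So, by the second property, $\varphi(c(\gamma))=z(\gamma)$ defines an additive function $\varphi$ on $X_0$. It is bounded by $\|z\|$ on the open unit ball of $X_0$. Hence it extends to an element of $X^*$, and $z=\varphi\circ c$.

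Thus $\mathcal Z(\Gamma,\Omega)$ is isometric to $X^*$. By Theorem~\ref{main}(b), so is $H_b^2(G)$ for any dendritic group $G$ over $(\Gamma,\Omega)$.
\end{proof}

\begin{corollary}
There is a countable group whose second bounded cohomology, with its canonical norm, is an infinite dimensional separable Hilbert space.\hfill$\square$
\end{corollary}

\end{document}
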